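# Optimal tightening of Büchi automata, with application to short counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Büchi automaton is *tight* if it accepts every ultimately periodic word of its language by a lasso-shaped run that is as short as the word itself. With a tight specification automaton, a model checker can find shortest counterexamples. The worst-case number of states needed to make an $n$-state automaton tight was known to lie between $\Omega(\frac{n-1}{2}!)$ and $O(n!\cdot n^3)$.

We determine this number exactly. It is $\lfloor e\cdot n!\rfloor+n-1$ for transition-based acceptance ($n\ge3$), and $3\lfloor e\cdot(n-1)!\rfloor+n-3$ for state-based acceptance ($n\ge 4$). We also give exact values for the two mixed translations. All lower bounds hold for deterministic input automata.

Approximation helps little: allowing runs that are $c$ times too long costs $(n/c)^{(1+o(1))n}$ states for every $c=o(n)$. Finally, tight automata for LTL formulae with past of size $n$ need $2^{\Omega(n^2)}$ states, which matches the construction of Schuppan and Biere.

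## 1. Introduction

In automata-based model checking, the undesired behaviours of a system are described by a Büchi automaton. One then searches the product of the system and the automaton for an accepting lasso, which is reported as a counterexample. Short counterexamples are easier to understand, and a shortest accepting lasso of the product can be found in polynomial time.

However, this lasso need not be a shortest counterexample, because the automaton may have to traverse the loop of the system several times before its own run repeats. For example, an automaton consisting of one accepting $a$-labelled cycle of length $n$ accepts $a^\omega$ only by a run of period $n$.

Schuppan and Biere [11] identified the automata for which this never happens. They called them *tight*, after a related notion for finite words due to Kupferman and Vardi [8]. They proved that the tableau of Clarke, Grumberg and Hamaguchi [3] is tight for future LTL, and they constructed tight automata for LTL with past.

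Every Büchi automaton has an equivalent tight one. This follows from a construction of Schuppan [10], and also from the existence of the backward deterministic automata of Carton and Michel [2]. The best previous bounds on its size are due to Jankola and Strejček [6]: $O(n!\cdot n^3)$ states suffice, and $\Omega(\frac{n-1}{2}!)$ states can be necessary. These bounds differ by a factor $n^{(1/2+o(1))n}$.

We close this gap. We also determine the cost of approximate tightness and of tightness for LTL with past.

### 1.1. Exact bounds

Let $\ell_n=\lfloor e\cdot n!\rfloor-1$, which is the number of nonempty sequences of distinct elements of an $n$-element set. We write TBA and BA for Büchi automata with accepting transitions and accepting states, respectively. Our main result is summarized in Table 1.

| input with $n$ states | tight TBA | tight BA |
|---|---|---|
| TBA, $n\ge3$ | $\ell_n+n$ | $2\ell_n+n$ |
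| BA, $n\ge4$ | $2\ell_{n-1}+n$ | $3\ell_{n-1}+n$ |

*Table 1. The exact worst-case number of states of an equivalent tight automaton (Theorem 4.7).*

As in [6, 10], our construction follows several iterations of the loop in parallel, and as in [6] it stores a sequence of distinct states. The new point is the order of this sequence. If the states are sorted by a suitable notion of age, then the order alone certifies acceptance, and no pointers or flags are needed.

For the lower bounds, we show that each order requires a state of its own. Separate arguments account for the factors 2 and 3 and for the additive term $n$. The bound $\ell_n+n$ is attained over five letters, and $(n-1)!$ states can be necessary over two.

### 1.2. Approximate tightness

An automaton has *stretch* $c$ if it accepts each ultimately periodic word of its language by a run that is at most $c$ times as long. Every $n$-state automaton has stretch $n$, and one might hope that a moderate stretch can be achieved cheaply.

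This is not the case. For $c=o(n)$ the worst-case cost of stretch $c$ is $(n/c)^{(1+o(1))n}$, so every constant stretch costs $n^{(1+o(1))n}$ states. Even stretch $0.99n$ requires exponentially many states.

### 1.3. LTL with past

For a formula of size $n$, the tight automaton of [11] has $2^{O(n^2)}$ states, whereas the usual translations give $2^{O(n)}$. We show that the quadratic exponent is unavoidable.

### Outline of the paper

Sec. 2 defines tightness. The upper bounds of Table 1 are proved in Sec. 3 and the lower bounds in Sec. 4. Bounded stretch is studied in Sec. 5 and LTL with past in Sec. 6. Sec. 7 lists some remaining questions.

## 2. Preliminaries

An *automaton* $\mathcal A$ has a finite alphabet $\Sigma$, a finite set of states $Q$, a set of initial states $I\subseteq Q$, and transitions $\delta\subseteq Q\times\Sigma\times Q$. In a *TBA*, some transitions are declared accepting, and we put $F=\emptyset$. In a *BA*, a set $F\subseteq Q$ of states is declared accepting, and we call a transition accepting if its source or its target is in $F$.

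A *path* is a sequence of consecutive transitions. It is *initial* if it starts in $I$, and a *run* is an infinite initial path. A finite path is *accepting* if it contains an accepting transition, and a run is accepting if it contains infinitely many. The language $\mathcal L(\mathcal A)$ is the set of labels of accepting runs. Thus every BA is also a TBA with the same accepting runs.

We use the classical fact that a nonempty $\omega$-regular language contains an ultimately periodic word, and that these languages are closed under difference [1]. Hence two such languages are equal if they contain the same ultimately periodic words.

For an ultimately periodic sequence $x$, let $\|x\|$ be the least value of $|u|+|v|$ such that $x=uv^\omega$. Equivalently, $\|x\|$ is the number of distinct suffixes of $x$. Whenever we write $uv^\omega$, the word $v$ is nonempty.

**Definition 2.1.** Let $c\ge1$ be an integer. An automaton $\mathcal A$ has *stretch* $c$ if every ultimately periodic $\alpha\in\mathcal L(\mathcal A)$ has an ultimately periodic accepting run $\rho$ with $\|\rho\|\le c\cdot\|\alpha\|$. It is *tight* if it has stretch 1.

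A *$(u,v)$-lasso* consists of an initial path on $u$ to some state $t$ and an accepting cycle on $v$ at $t$. The following lemma is a version of the criterion of [11].

**Lemma 2.2.** *Let $L$ be $\omega$-regular and let $\mathcal L(\mathcal B)\subseteq L$. Then $\mathcal B$ is a tight automaton for $L$ iff it has a $(u,v)$-lasso for all $u,v$ with $uv^\omega\in L$.*

*Proof.* Suppose that the lassos exist. Then $\mathcal L(\mathcal B)$ contains all ultimately periodic words of $L$, so it equals $L$. Choosing $u,v$ with $|u|+|v|=\|uv^\omega\|$ shows tightness.

Conversely, let $\rho$ be an accepting run on $\alpha=uv^\omega$ with $\|\rho\|\le\|\alpha\|$. Taking labels maps the suffixes of $\rho$ onto the suffixes of $\alpha$, so this map is a bijection. The suffixes of $\alpha$ at positions $|u|$ and $|u|+|v|$ coincide, and therefore so do those of $\rho$. This gives a $(u,v)$-lasso. ∎

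A *list* over a set is a nonempty sequence of distinct elements. The number $\ell_m$ of lists over an $m$-element set satisfies $\ell_0=0$ and $\ell_m=m(\ell_{m-1}+1)$. For $m\ge1$ we have
$$\ell_m=\sum_{k=1}^m\binom mk k!=\lfloor e\cdot m!\rfloor-1
\qquad\text{and}\qquad
\ell_m\ge3\ell_{m-1}+1. \tag{1}$$
The inequality follows from the recurrence for $m\ge3$, and from $\ell_1=1$ and $\ell_2=4$ otherwise.

## 3. The tightening construction

Fix an automaton $\mathcal A$ with $n$ states. We first describe a family of automata that accept only words of $\mathcal L(\mathcal A)$. We then select a small member that has all the lassos required by Lemma 2.2.

### 3.1. Automata of rankings

A state of the new automaton asserts that several states of $\mathcal A$ accept the rest of the input. It supports this assertion by ranks, in the manner of a progress measure [7].

**Definition 3.1.** A *ranking* is a partial map $h$ from $Q$ to $\mathbb N\cup\{\infty\}$ with nonempty domain. For a finite set $H$ of rankings, the TBA $\mathcal A[H]$ has states $H$ and is defined as follows.

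- A ranking is initial if its domain meets $I$.
- There is a transition $h\xrightarrow{a}h'$ if, for every $p\in\operatorname{dom}h$, there is a transition $(p,a,q)\in\delta$ with $q\in\operatorname{dom}h'$ that is accepting or satisfies $h'(q)\le h(p)$.
- The transition $h\xrightarrow{a}h'$ is accepting if the same condition holds with $h'(q)<h(p)$.

**Lemma 3.2.** $\mathcal L(\mathcal A[H])\subseteq\mathcal L(\mathcal A)$.

*Proof.* Consider an accepting run through $h_0,h_1,\dots$. Start in a state $p_0\in I\cap\operatorname{dom}h_0$, and choose successors $p_i\in\operatorname{dom}h_i$ according to Definition 3.1, using the strict condition at accepting transitions. This gives a run of $\mathcal A$ on the same word. If it had only finitely many accepting transitions, then $h_i(p_i)$ would eventually be non-increasing and would decrease infinitely often. This is impossible. ∎

For $p\in Q$, let $e_p$ be the ranking with domain $\{p\}$ and value $\infty$ if $p\notin F$, and value $0$ if $p\in F$. Directly from the definitions:

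$(\ast)$ If $(p,a,q)\in\delta$ and $q\in\operatorname{dom}h'$, then $e_p\xrightarrow{a}h'$ is a transition. It is accepting if $h'(q)$ is finite.

The rankings $e_p$ will be used to read the stem of a lasso.

### 3.2. Folding a run onto the loop

**Lemma 3.3.** *Let $uv^\omega\in\mathcal L(\mathcal A)$ with $v=a_0\cdots a_{\lambda-1}$. There are a set $V\subseteq Q\times\mathbb Z_\lambda$ and a map $f:V\to V$ with the following properties.*

1. *$V$ contains a vertex $(q,0)$ such that $\mathcal A$ has an initial path on $u$ to $q$.*
2. *For each $(p,i)\in V$ we have $f(p,i)=(p',i+1)$ for some transition $(p,a_i,p')\in\delta$. We call $(p,i)$* good *if this transition is accepting.*
3. *Every cycle of $f$ contains a good vertex.*

*Proof.* Consider the graph on $Q\times\mathbb Z_\lambda$ with an edge $(p,i)\to(p',i+1)$ for each $(p,a_i,p')\in\delta$. Take an accepting run on $uv^\omega$, and let $q$ be its state after $u$. The rest of the run is an infinite path from $(q,0)$ that repeats some accepting edge. This edge lies on a simple cycle. Let $V$ consist of that cycle and a shortest path to it from $(q,0)$, and let $f$ be the successor map. ∎

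Each *layer* $V\cap(Q\times\{i\})$ is nonempty. Following $f$ from $(q,0)$ yields an accepting run $\rho$ with $\|\rho\|\le|u|+n|v|$. In particular, $\mathcal A$ has stretch $n$.

### 3.3. Ordering by age

We want to number each layer by $1,2,3,\dots$ so that the numbers do not increase along non-accepting transitions. Moreover, at one position of the loop they must all decrease simultaneously. We achieve this by putting the oldest vertices first, where age is the length of the longest incoming non-accepting path. The idea is related to latest appearance records [5].

**Lemma 3.4.** *Let $W$ be a nonempty finite set, partitioned into possibly empty layers $W_i$ for $i\in\mathbb Z_\lambda$. Let $g$ be a partial map on $W$ without cycles that maps $W_i$ into $W_{i+1}$. Then there are a map $\operatorname{rk}$ that sends each $W_i$ bijectively to $\{1,\dots,|W_i|\}$ and an element $x^*\in W\setminus\operatorname{dom}g$ such that*
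$$\operatorname{rk}(g(x))\le\operatorname{rk}(x)\quad\text{for all }x\in\operatorname{dom}g,$$
*with strict inequality whenever $x$ lies in the layer of $x^*$.*

*Proof.* Call an element a *source* if it has no $g$-preimage. Let $K\ge1$ be the number of sources, and give them the distinct ages $0,\dots,K-1$. For every other element $y$, define
$$\operatorname{age}(y)=K+\max\{\operatorname{age}(x)\mid g(x)=y\}.$$
This is well defined because $g$ has no cycles. If $\operatorname{age}(y)=Kd+j$ with $0\le j<K$, then $y$ is obtained from the source of age $j$ by applying $g$ exactly $d$ times. Hence all ages are distinct.

Let $\operatorname{rk}(x)$ be the number of elements in the layer of $x$ whose age is at least $\operatorname{age}(x)$. Let $x^*$ be the oldest element of $W$. Since $g$ increases age, $x^*\notin\operatorname{dom}g$.

Now let $x\in\operatorname{dom}g$, and let $y$ be an element counted by $\operatorname{rk}(g(x))$. Then $\operatorname{age}(y)\ge\operatorname{age}(x)+K$. So $y$ is not a source, and it has a preimage $y'$ with $\operatorname{age}(y')=\operatorname{age}(y)-K\ge\operatorname{age}(x)$. This preimage lies in the layer of $x$, so it is counted by $\operatorname{rk}(x)$. The map $y\mapsto y'$ is injective, which proves the inequality.

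If $x$ lies in the layer of $x^*$, then $x^*$ is also counted by $\operatorname{rk}(x)$, but it is not of the form $y'$. So the inequality is strict. ∎

### 3.4. The tight automata

A *list ranking* is a ranking that has value $0$ on the states of its domain that are in $F$, and maps the other states of its domain bijectively to $\{1,\dots,k\}$ for some $k\ge0$. Let $H$ consist of all list rankings and all $e_p$. Note that $e_p$ is itself a list ranking if $p\in F$.

**Theorem 3.5.** *Every automaton with $n\ge1$ states has an equivalent tight TBA and an equivalent tight BA whose numbers of states are at most those in Table 1.*

*Proof.* A BA with $F=\emptyset$ has the empty language, so we assume that $F\neq\emptyset$ if $\mathcal A$ is a BA.

*The tight TBA.* We show that $\mathcal A[H]$ is tight and equivalent to $\mathcal A$. By Lemmas 2.2 and 3.2, it suffices to find a $(u,v)$-lasso for each $uv^\omega\in\mathcal L(\mathcal A)$.

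Take $V$, $f$ and $q$ from Lemma 3.3. Let $W=\{(p,i)\in V\mid p\notin F\}$, and let $g$ be the restriction of $f$ to the vertices that are not good. Non-accepting transitions have both endpoints outside $F$, so $g$ is a partial map on $W$. It has no cycles. If $W\ne\emptyset$, apply Lemma 3.4 and let $i^*$ be the layer of $x^*$. Otherwise, let $i^*=0$.

Define list rankings $h_i$, for $i\in\mathbb Z_\lambda$, by
$$h_i(p)=\operatorname{rk}(p,i)\ \text{ for }(p,i)\in W,\qquad h_i(p)=0\ \text{ for }(p,i)\in V\setminus W.$$
Every vertex of $V$ is good or belongs to $\operatorname{dom}g$. Hence $h_i\xrightarrow{a_i}h_{i+1}$ is a transition for every $i$, and it is accepting for $i=i^*$. This is an accepting cycle on $v$ at $h_0$.

If $u$ is empty, then $q\in I$ and $h_0$ is initial. Otherwise, let $p_0,\dots,p_{|u|}=q$ be the states of an initial path on $u$. By $(\ast)$, the rankings $e_{p_0},\dots,e_{p_{|u|-1}},h_0$ form an initial path on $u$.

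*The tight BA.* We take non-accepting and accepting copies of the following rankings in $H$.

| input | non-accepting copy | accepting copy |
|---|---|---|
| TBA | all rankings | list rankings |
| BA | domain not contained in $F$ | domain meets $F$ |

Each transition $h\xrightarrow{a}h'$ leads from every copy of $h$ to the non-accepting copy of $h'$, if that copy exists. If the transition is accepting, it also leads to the accepting copy of $h'$, if that copy exists. All copies of initial rankings are initial. An accepting run of this BA projects to an accepting run of $\mathcal A[H]$, so its language is contained in $\mathcal L(\mathcal A)$.

To lift the lasso above, use the accepting copy at position $i^*+1$ of the cycle, and at every position whose ranking has its domain inside $F$. Use the non-accepting copy elsewhere.

These copies exist. The only case to check is that of $h_{i^*+1}$ when $\mathcal A$ is a BA. If $W=\emptyset$, its domain lies in $F$. Otherwise $x^*$ is good and its state is outside $F$, so the state of $f(x^*)$ is in $F$.

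All transitions of the lasso that enter the chosen accepting copies are accepting in $\mathcal A[H]$. This holds for $h_{i^*}\to h_{i^*+1}$, for the last transition of the stem by $(\ast)$, and for every transition into a ranking with domain inside $F$. By Lemma 2.2, the BA is tight and equivalent to $\mathcal A$.

*The number of states.* If $\mathcal A$ is a TBA, there are $\ell_n$ list rankings and $n$ further rankings. This gives $\ell_n+n$ and $2\ell_n+n$ states.

If $\mathcal A$ is a BA, let $j=|F|\ge1$ and $m=n-j$. The two automata have
$$\gamma_j=m+2^j(\ell_m+1)-1\qquad\text{and}\qquad\beta_j=m+2^j\ell_m+(2^j-1)(\ell_m+1)$$
states. For $m\ge1$, inequality (1) gives
$$\gamma_j-\gamma_{j+1}=1+2^j(\ell_m-2\ell_{m-1}-1)>0,\qquad
\beta_j-\beta_{j+1}\ge2^j+(2^{j+1}-2)\ell_{m-1}>0.$$
So the largest values are $\gamma_1=2\ell_{n-1}+n$ and $\beta_1=3\ell_{n-1}+n$. ∎

For example, suppose that $\mathcal A$ has transitions $p\xrightarrow aq\xrightarrow ar\xrightarrow aq$, where $p$ is initial and only the last transition is accepting. Its run on $a^\omega$ has a stem of length 1 and a loop of length 2. In $\mathcal A[H]$, the ranking $r\mapsto1$, $q\mapsto2$, $p\mapsto3$ is initial and has an accepting self-loop on $a$.

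## 4. Lower bounds

Our witnesses are deterministic automata whose letters can act arbitrarily on the states, in the spirit of the full automata of Yan [12]. The use of two conflicting orders to produce a cycle goes back to Michel's lower bound for complementation [9].

### 4.1. Supports

Let $\mathcal D$ be a deterministic, possibly incomplete, automaton with initial state $q_0$. We write $p\cdot w$ for the state reached from $p$ on the word $w$, if there is one. We say that $w$ *marks* $p$ if the path from $p$ on $w$ is accepting.

Let $\mathcal B$ be equivalent to $\mathcal D$. We always assume that every state of $\mathcal B$ occurs in an accepting run, since deleting the other states preserves all accepting runs. The *support* of a state $t$ of $\mathcal B$ is
$$\operatorname{supp}(t)=\{q_0\cdot u\mid \mathcal B\text{ has an initial path on }u\text{ to }t\}.$$

**Lemma 4.1.**

1. *Supports are nonempty. If $\mathcal B$ has a path on $w$ from $t$ to $t'$, then $p\cdot w$ is defined and belongs to $\operatorname{supp}(t')$ for every $p\in\operatorname{supp}(t)$.*
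2. *If $w$ labels an accepting cycle at $t$, and $p\cdot w=p$ for some $p\in\operatorname{supp}(t)$, then $w$ marks $p$.*

*Proof.* The label of every finite initial path of $\mathcal B$ is a prefix of a word in $\mathcal L(\mathcal D)$, so $\mathcal D$ can read it. This gives (1). For (2), let $u$ label an initial path to $t$ with $q_0\cdot u=p$. Then $\mathcal B$ accepts $uw^\omega$, and hence so does $\mathcal D$. ∎

A state $t$ *carries* a list $s=(s_1,\dots,s_k)$ if $s_1\in\operatorname{supp}(t)$ and there is an accepting cycle at $t$ whose label takes $s_i$ to $s_{i+1}$ without marking $s_i$, for all $i<k$.

**Lemma 4.2.** *No state carries two different lists with the same set of entries.*

*Proof.* Suppose that $t$ carries two such lists, by cycles labelled $w$ and $w'$. By Lemma 4.1(1), all entries belong to $\operatorname{supp}(t)$. Some entry $p$ precedes some entry $q$ in the first list and follows it in the second. So there are $i,j\ge1$ such that $w^i$ takes $p$ to $q$, and $w'^j$ takes $q$ to $p$, both without marking. Then $w^iw'^j$ contradicts Lemma 4.1(2). ∎

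### 4.2. Transition-based input

An *action* on a set $P$ of states of $\mathcal D$ is a partial map $g$ on $P$ together with a set $M\subseteq\operatorname{dom}g$. A nonempty word *realizes* this action if it can be read from exactly the states in $\operatorname{dom}g$, acts on them as $g$, and marks exactly the states in $M$. We call $\mathcal D$ *rich on* $P$ if $q_0\in P$ and every action on $P$ is realized by some word.

For a list $s=(s_1,\dots,s_k)$ over $P$, let $w_s$ realize the cycle $s_1\mapsto s_2\mapsto\dots\mapsto s_k\mapsto s_1$, undefined elsewhere, with $M=\{s_k\}$.

**Lemma 4.3.** *Let $\mathcal D$ be rich on $P$, with $|P|=m\ge3$, and let $\mathcal B$ be a tight automaton for $\mathcal L(\mathcal D)$. Then at least $\ell_m+m$ states of $\mathcal B$ have their support inside $P$.*

*Proof.* Let $s$ be a list with set of entries $S\subseteq P$, and choose $u$ with $q_0\cdot u=s_1$. Since $\mathcal D$ accepts $uw_s^\omega$, Lemma 2.2 gives a state $t_s$ with $s_1\in\operatorname{supp}(t_s)$ and an accepting cycle on $w_s$. By Lemma 4.1(1), its support is exactly $S$. It also carries $s$. By Lemma 4.2, at least $|S|!$ states have support $S$. Summing over the nonempty $S\subseteq P$ gives $\ell_m$ states.

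If every singleton in $P$ is the support of at least two states, we have $m$ further states and are done. Otherwise there is an $r\in P$ such that exactly one state $t$ has support $\{r\}$. We show that every two-element set $\{x,y\}\subseteq P$ is then the support of at least three states. This gives $\binom m2\ge m$ further states.

Choose a word $u$ with $q_0\cdot u=r$, and words realizing the following actions.

- The words $a_x$ and $a_y$ have domain $\{r\}$, take $r$ to $x$ and to $y$ respectively, and mark nothing.
- The word $a^*$ has domain $\{r\}$, takes $r$ to $x$, and marks $r$.
- The words $b_x$, $b_y$ and $b$ have domain $\{x,y\}$ and take both states to $r$. They mark only $x$, only $y$, and nothing, respectively.

The automaton $\mathcal D$ accepts the three words
$$ua_y(b_xa_x)^\omega,\qquad ua_x(b_ya_y)^\omega,\qquad ua_y(ba^*)^\omega .$$
Let $T_x$, $T_y$ and $T$ be the states at which the cycles of the corresponding lassos of $\mathcal B$ start. By Lemma 4.1(1), all three have support $\{x,y\}$. Moreover, any state from which $a_x$, $a_y$ or $a^*$ can be read has support $\{r\}$, and so it is $t$.

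The first lasso therefore contains paths
$$t\xrightarrow{a_y}T_x\xrightarrow{b_x}t\xrightarrow{a_x}T_x ,$$
of which the last two form an accepting cycle. The word $a_yb_x$ fixes $r$ without marking it. By Lemma 4.1(2), the path on $b_x$ is not accepting. Hence the path $t\xrightarrow{a_x}T_x$ is accepting. Symmetrically, there is an accepting path $t\xrightarrow{a_y}T_y$.

We also have paths $T_y\xrightarrow{b_y}t$ and $T\xrightarrow{b}t$. If $T_x=T_y$, $T_x=T$, or $T_y=T$, we obtain an accepting cycle at $t$ labelled $a_xb_y$, $a_xb$, or $a_yb$, respectively. Each of these words fixes $r$ without marking it, contrary to Lemma 4.1(2). So the three states are distinct. ∎

Let $\mathcal D_n$ be the deterministic TBA with $n$ states that has one letter for each action on its set of states. It is rich on this set, so Lemma 4.3 gives the first entry of Table 1. For a tight BA, we count accepting and non-accepting states separately.

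**Lemma 4.4.** *For $n\ge3$, every tight BA $\mathcal B$ for $\mathcal L(\mathcal D_n)$ has at least $\ell_n$ accepting states and at least $\ell_n+n$ non-accepting states.*

*Proof.* In $\mathcal D_n$ we can take each $w_s$ to be a letter. The $\ell_n$ distinct states $t_s$ from the previous proof then have accepting self-loops, so they are accepting states.

Let $\iota$ be the letter that acts as the total identity and marks nothing. We define a TBA $\mathcal B'$ on the non-accepting states of $\mathcal B$. A state is initial if $\mathcal B$ has an initial path to it with label in $\iota^*$. There is a transition $t\xrightarrow at'$ if $\mathcal B$ has a path from $t$ to $t'$ with label in $\iota^*a\iota^*$, and it is accepting if some such path is accepting. Inserting finite blocks of $\iota$ does not affect acceptance by $\mathcal D_n$. Hence $\mathcal L(\mathcal B')\subseteq\mathcal L(\mathcal D_n)$.

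Let $uv^\omega\in\mathcal L(\mathcal D_n)$, and let $K$ be the number of states of $\mathcal B$. Obtain $\hat u$ and $\hat v$ by replacing every letter $a$ by $\iota^Ka$, and take a $(\hat u,\hat v)$-lasso of $\mathcal B$. On each inserted block $\iota^K$, this lasso traverses a cycle. By Lemma 4.1(2) that cycle is not accepting, so it visits a non-accepting state. Selecting one such state in each block gives a $(u,v)$-lasso of $\mathcal B'$.

By Lemma 2.2, $\mathcal B'$ is a tight automaton for $\mathcal L(\mathcal D_n)$. By Lemma 4.3, it has at least $\ell_n+n$ states. ∎

### 4.3. State-based input

Let $\mathcal E_n$ be the deterministic BA with states $P\cup\{z\}$, where $|P|=n-1$, $q_0\in P$, and $z$ is the only accepting state. Its letters are all partial maps on its states.

**Lemma 4.5.** *$\mathcal E_n$ is rich on $P$.*

*Proof.* To realize $(g,M)$, first read the partial identity on $\operatorname{dom}g$. Then, for each $p\in M$, read the transposition of $p$ and $z$ twice. Finally read $g$. ∎

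**Lemma 4.6.** *In every tight automaton $\mathcal B$ for $\mathcal L(\mathcal E_n)$, at least $\ell_{n-1}+1$ states have $z$ in their support. If $\mathcal B$ is a BA, there are at least $2\ell_{n-1}+1$ such states.*

*Proof.* Choose $u$ with $q_0\cdot u=z$. For $S\subseteq P$, let $\iota_S$ be the partial identity on $S\cup\{z\}$. A $(u,\iota_\emptyset)$-lasso gives a state with support $\{z\}$.

Let $s$ be a list with set of entries $S\subseteq P$, and let $d_s$ be the letter $z\mapsto s_1\mapsto\dots\mapsto s_k\mapsto z$, undefined elsewhere. A $(u,\iota_Sd_s)$-lasso gives an accepting cycle
$$t_s\xrightarrow{\iota_S}t'_s\xrightarrow{d_s}t_s$$
with $z\in\operatorname{supp}(t_s)$. Both states have support $S\cup\{z\}$, and both carry $s$. By Lemma 4.2, the sets $\{t_s,t'_s\}$ for different lists are disjoint. This proves the first claim.

Suppose that $\mathcal B$ is a BA and that $t_s=t'_s$. Then this state is accepting and has a self-loop on $\iota_S$. But $\iota_S$ fixes $s_1$ without marking it, contrary to Lemma 4.1(2). So each list contributes two states. ∎

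**Theorem 4.7.** *The entries of Table 1 are the exact worst-case numbers of states. Each is attained by a deterministic input automaton.*

*Proof.* The upper bounds are Theorem 3.5. For TBA input, apply Lemmas 4.3 and 4.4 to $\mathcal D_n$. For BA input, consider $\mathcal E_n$ with $n\ge4$. By Lemmas 4.3 and 4.5, at least $\ell_{n-1}+n-1$ states have their support inside $P$. Adding the states of Lemma 4.6 gives $2\ell_{n-1}+n$ and $3\ell_{n-1}+n$. ∎

### 4.4. Small alphabets

The alphabets of $\mathcal D_n$ and $\mathcal E_n$ grow with $n$, but the factorial growth does not depend on this.

**Theorem 4.8.** *Let $n\ge3$. There is a deterministic $n$-state TBA over five letters for which every equivalent tight TBA has at least $\ell_n+n$ states. There is one over two letters for which every equivalent tight TBA has at least $(n-1)!$ states.*

*Proof.* The monoid of partial maps on $n\ge3$ points is generated by four elements [4]: an $n$-cycle, a transposition, a map identifying two points, and an identity that is undefined at one point. Take these four as letters that mark nothing. Add a fifth letter that acts as the identity and marks only $q_0$. Conjugating it by permutations marks any chosen state. So this automaton is rich on all its states, and Lemma 4.3 applies.

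For two letters, let $m=n-1$. Take states $1,\dots,m,z$, with $q_0=1$, and let $\sigma$ be the cycle $(1\;2\;\cdots\;m)$.

- The letter $a$ acts as $\sigma$ on $\{1,\dots,m\}$ and takes $z$ to $\sigma(1)$.
- The letter $b$ acts by $1\mapsto2$, $2\mapsto z$, $z\mapsto2$, and fixes the other states.

The only accepting transition is $z\xrightarrow b2$.

On $\{1,\dots,m\}$, the words $a$ and $ba$ mark nothing. They act as $\sigma$ and as the transposition $(1\;2)$ followed by $\sigma$, so they generate all permutations. The word $bba$ acts as $\sigma$ and marks only $2$. Hence, for each list $s$ of all of $1,\dots,m$, some word permutes these states as $s_1\mapsto\dots\mapsto s_m\mapsto s_1$ and marks only $s_m$ among them. By Lemma 2.2, every equivalent tight automaton has a state that carries $s$. By Lemma 4.2, these $m!$ states are distinct. ∎

## 5. Bounded stretch

If a run may traverse the loop $c$ times before it repeats, then the ranks need to decrease only once in $c$ iterations. This divides their range by $c$. We show that this saving is essentially the only one possible.

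**Theorem 5.1.** *Every $n$-state automaton $\mathcal A$ has an equivalent TBA of stretch $c$ with at most $n+(\lceil n/c\rceil+2)^n$ states.*

*Proof.* Let $H_c$ consist of all $e_p$ and all rankings with values in $\{1,\dots,\lceil n/c\rceil+1\}$. We show that $\mathcal A[H_c]$ has a $(u,v^c)$-lasso whenever $uv^\omega\in\mathcal L(\mathcal A)$. Together with Lemma 3.2, this gives equivalence and stretch $c$.

Take $V$ and $f$ from Lemma 3.3, with $\lambda=|v|$. For $x\in V$, let $\operatorname{dist}(x)$ be the least $d\ge1$ such that $f^{d-1}(x)$ is good. Then $\operatorname{dist}(x)\le n\lambda$. If $x$ is not good, then $\operatorname{dist}(f(x))=\operatorname{dist}(x)-1$. For $0\le i<c\lambda$ and $(p,i\bmod\lambda)\in V$, put
$$h_i(p)=\left\lceil\frac{i+\operatorname{dist}(p,\,i\bmod\lambda)}{c\lambda}\right\rceil .$$
These rankings belong to $H_c$.

When we follow $f$ from a vertex that is not good, the rank is unchanged from $h_i$ to $h_{i+1}$ for $i<c\lambda-1$. It decreases by one from $h_{c\lambda-1}$ to $h_0$. So the $h_i$ form an accepting cycle on $v^c$. The stem is obtained from $(\ast)$ as in Theorem 3.5. ∎

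The lassos in this proof exist for all pairs $(u,v)$, not only for the shortest one. Consequently, the product of any system with $\mathcal A[H_c]$ has an accepting lasso that is at most $c$ times as long as a shortest counterexample, if a counterexample exists.

For the lower bound we use cycles of prime length, which do not split when raised to a small power.

**Theorem 5.2.** *Let $p$ be a prime with $c<p\le n$. Every automaton $\mathcal B$ of stretch $c$ for $\mathcal L(\mathcal D_n)$ has at least*
$$\max\left\{\frac{p!}{c^{\,p+1}},\ \binom{n-1}{p-1}\right\}$$
*states.*

*Proof.* Let $S$ be a set of $p$ states of $\mathcal D_n$ that contains $q_0$, and let $s$ be a list of all its elements. The word $w_s^\omega$ is accepted, and $\|w_s^\omega\|=1$ because $w_s$ is a letter. So some state $t_s$ of $\mathcal B$, whose support meets $S$, has an accepting cycle on $w_s^{d_s}$ with $1\le d_s\le c$.

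As $p$ is a prime greater than $d_s$, this word permutes $S$ in a single cycle. By Lemma 4.1(1), $\operatorname{supp}(t_s)=S$. Counting the possible sets $S$ gives the second bound.

Now fix $S$, a state $t$, and a number $d\le c$. Consider the lists $s$ of all elements of $S$ with $(t_s,d_s)=(t,d)$. Form a directed graph on $S$ with the edges $s_i\to s_{i+d}$, for all these lists and all $i\le p-d$. For each edge there is an accepting cycle at $t$ whose label takes the source of the edge to its target without marking. By Lemma 4.1(2), the graph is acyclic.

Fix a topological order of this graph. In each of the lists, the entries whose indices lie in one residue class modulo $d$ appear in increasing order. So the list is determined by the map $S\to\mathbb Z_d$ that sends $s_i$ to $i\bmod d$. Thus each pair $(t,d)$ serves at most $d^p\le c^p$ lists. There are $p!$ lists and $c$ possible values of $d$, which gives the first bound. ∎

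Let $N(n,c)$ be the worst-case number of states needed by a TBA of stretch $c$ equivalent to an $n$-state TBA. Recall that $N(n,n)\le n$.

**Corollary 5.3.**

1. *If $c=o(n)$, then $N(n,c)=(n/c)^{(1+o(1))n}$.*
2. *For every fixed $0<\varepsilon\le1/2$, all large $n$, and all $c\le(1-\varepsilon)n$, we have $N(n,c)\ge2^{\varepsilon n/2}$.*

*Proof.* For (1), the upper bound is Theorem 5.1. By the prime number theorem, there is a prime $p\le n$ with $p=(1-o(1))n$. Using $p!\ge(p/e)^p$, Theorem 5.2 gives
$$\log N(n,c)\ge p\log(n/c)-O(n).$$
The claim follows because $n/c\to\infty$.

For (2), choose a prime with $(1-\varepsilon)n<p\le(1-\varepsilon/2)n$, and put $j=n-p$. Then $\varepsilon n/2\le j\le(n-1)/2$, and
$$\binom{n-1}{p-1}=\binom{n-1}{j}\ge\left(\frac{n-1}{j}\right)^j\ge2^j. \qquad ∎$$

## 6. LTL with past

We consider LTL with the future operators $\mathsf X$ and $\mathsf U$, the past operators $\mathsf Y$ (previously) and $\mathsf S$ (since), and the derived operators $\mathsf G$ (always) and $\mathsf O$ (once, including now). The size of a formula is its number of distinct subformulae.

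The construction of [11] keeps a copy of each subformula for each of the first few iterations of the loop. It yields a tight automaton with $2^{O(n^2)}$ states for a formula of size $n$. This automaton has *generalized* Büchi acceptance: there are several acceptance sets, and each must be visited infinitely often. Our lower bound covers such automata as well.

**Theorem 6.1.** *For each $n\ge1$ there is a formula $\varphi_n$ of size $O(n)$ such that every tight generalized Büchi automaton for $\varphi_n$ has at least $2^{n^2}$ states.*

*Proof.* We use the propositions $\#$, $\mathit{left}$, and $\mathit{row}_j,\mathit{col}_j$ for $1\le j\le n$. Define
$$\psi_1=\mathsf O\,\#,\qquad\psi_{j+1}=\mathsf O(\#\wedge\mathsf Y\psi_j),\qquad
\mathit{act}=\bigvee_{j=1}^n(\mathit{row}_j\wedge\psi_j\wedge\neg\psi_{j+1}).$$
The formula $\psi_j$ says that $\#$ has occurred at least $j$ times so far. Let
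$$\varphi_n=\mathsf G\Big((\mathit{act}\wedge\mathit{left})\to\bigwedge_{k=1}^n\big(\mathit{col}_k\leftrightarrow\mathsf X(\neg\mathit{act}\ \mathsf U\ (\mathit{act}\wedge\mathit{col}_k))\big)\Big).$$
This formula has $O(n)$ subformulae.

For a Boolean $n\times n$ matrix $A$, let $y_A$ be the word of length $n$ whose $j$-th letter is $\{\mathit{row}_j\}\cup\{\mathit{col}_k\mid A_{jk}=1\}$. Obtain $x_A$ from $y_A$ by adding $\mathit{left}$ to every letter and $\#$ to the first letter.

In a word $x_{A_1}y_{B_1}x_{A_2}y_{B_2}\cdots$, the formula $\mathit{act}$ holds exactly at the $j$-th letters of $x_{A_j}$ and $y_{B_j}$, for $j\le n$. So the word satisfies $\varphi_n$ iff $A_j$ and $B_j$ agree in row $j$ for every $j\le n$.

In particular, $(x_Ay_A)^\omega$ satisfies $\varphi_n$. The suffix-counting argument of Lemma 2.2 does not depend on the acceptance condition. It shows that a tight automaton for $\varphi_n$ has an accepting run that repeats a cycle on $x_Ay_A$ from the first position on. Let $t_A$ be the state of this cycle after $x_A$.

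Suppose that $t_A=t_B$, where $A$ and $B$ differ in row $j$. Switching from one run to the other gives an accepting run on
$$(x_Ay_A)^{j-1}\,x_Ay_B\,(x_By_B)^\omega ,$$
which violates $\varphi_n$. Hence the $2^{n^2}$ states $t_A$ are distinct. ∎

## 7. Conclusion and Future Work

The worst-case cost of making a Büchi automaton tight is now known exactly, for state-based and transition-based acceptance on either side. It is of order $n!$ for transition-based input and $(n-1)!$ for state-based input, and the worst cases are deterministic. Accepting a constant stretch does not change the leading term $n\log n$ of the exponent. For LTL with past, the cost is $2^{\Theta(n^2)}$.

Over two letters, our bounds for TBA still differ by a factor $O(n)$. It would also be useful to have exact bounds for generalized Büchi automata, where removing the multiple acceptance sets first may be wasteful, and for alternating automata. Finally, the formulae of Theorem 6.1 use linearly many propositions, and we do not know whether $2^{\Omega(n^2)}$ states can be necessary with a fixed number of them.
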